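\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{The $K$-theory of $\ell^p$ uniform Roe algebras depends on $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $1<p<q\le2$ we construct a metric space of bounded geometry whose $\ell^p$ and $\ell^q$ uniform Roe algebras have non-isomorphic $K_0$-groups. The first group consists of the bounded integer sequences modulo the finitely supported ones. The second contains $\Z[1/2]$. Hence two exponents give the same $K_0$-group for every space only when they are equal or conjugate.

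The proof combines the decay of dominating functions with a counting argument for random graphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper decides whether the $K$-theory of the $\ell^p$ uniform Roe algebra depends on the exponent $p$.

Let $X$ be a metric space of bounded geometry, so that the balls of any given radius have uniformly bounded cardinality. For $1\le p<\infty$, the algebra $B^p_u(X)$ is the norm closure of the finite propagation operators on $\ell^p(X)$. For $p=2$ it is the uniform Roe $C^*$-algebra. Write $p'$ for the conjugate exponent. For $p>1$, transposition is an anti-isomorphism from $B^p_u(X)$ onto $B^{p'}_u(X)$, so these two algebras have the same $K$-theory. The question is whether $K_*(B^p_u(X))$ is the same for all $p\in(1,\infty)$. See \cite[Section 3.1]{FA} for a recent account.

For a counterexample we have to construct unusual classes for one exponent, and to compute the whole group for another. We will obtain the classes from an isolated cluster of eigenvalues whose size tends to infinity. So the main task is to show that, for the second exponent, no finite propagation operator has such a cluster outside the spectrum of its limit operators.

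For this we use the idea of Samurka\c{s} \cite[Section 3]{Sam}, which builds on work of Roe \cite{Roe} and Engel \cite{Engel}. Inversion preserves the decay of the dominating function of an operator, however fast the group grows, and this function bounds the tails of the columns. The entries of the inverse can therefore be summed over any sufficiently thin set. In \cite{Sam} the set is a conjugacy class of polynomial growth, and the sum is a trace. Here we sum the entries against a vector valued eigenfunction. Polynomial growth is replaced by a bound on the correlation across an edge.

We begin with the spaces that we use.

\begin{Def}\label{space}
Let $F$ be the free group on $s_0,\dots,s_d,t_1,t_2$. Let $F_R$ be its ball of radius $R$, and put $\Delta=2d+6$. Let $Y_n$ be a finite directed graph with $N_n\to\infty$ vertices and girth greater than $n$. Suppose that its edges are labelled by $s_0,\dots,s_d$, and that the edges with each label form a partial permutation. By hanging trees at the missing edges, complete $Y_n$ to the Schreier graph $X_n$ of a right $F$-action.

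The \emph{associated space} is $X=\bigsqcup_nX_n$. Enumerate its connected components and choose base points $o_i$ in them. We use the graph metric on each component, and put $d(x,y)=d(x,o_i)+i+j+d(o_j,y)$ between different components. We write $\Pi_0$ for the direct sum of the averaging projections of the sets $Y_n$.
\end{Def}

The space $X$ has bounded geometry. We need two properties of the graphs. The second says that a small amount of stored data cannot produce correlated vectors at the two ends of many deleted edges.

\begin{Def}\label{props}
The sequence $(Y_n)$ is \emph{sparse} if for every $D\in\N$ there is $\epsilon>0$ such that every nonempty $S\subseteq Y_n$ with $|S|\le\epsilon N_n$ spans at most $(1+1/D)(|S|-1)$ edges.

It is \emph{$\kappa$-decoupled} if there is $\alpha>0$ with the following property. For every $R\in\N$ there is $\delta>0$ such that, for large $n$, the following data do not exist in any real Hilbert space.
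\begin{enumerate}
\item[(a)] $M$ is a set of at least $N_n/R$ edges of $Y_n$ with a common label.
\item[(b)] At most $\alpha|M|$ vectors are stored at the vertices of $Y_n$, with at most $R$ at each vertex.
\item[(c)] Each $e\in M$ has unit vectors $a_e,b_e$ with $\langle a_e,b_e\rangle\ge\kappa$. The vector $a_e$ lies in the span of the vectors stored within distance $R$ of the initial vertex of $e$ in the graph $Y_n\setminus M$. The same holds for $b_e$ and the terminal vertex.
\item[(d)] $\sum_{e\in M}\big(|\langle a_e,\xi\rangle|+|\langle b_e,\xi\rangle|\big)\le\delta|M|$ for every unit vector $\xi$.
\end{enumerate}
\end{Def}

Our first result computes $K_0$ under these hypotheses.

\begin{Th}\label{framework}
Let $1<p<2$, $\frac12<\theta<\frac1p$ and $0<2\kappa\le(1-2^{1-2\theta})\Delta^{\theta-1}$. If $(Y_n)$ is sparse and $\kappa$-decoupled, and $\Pi_0\in B^p_u(X)$, then
$$K_0(B^p_u(X))\cong\ell^\infty(\N,\Z)\Big/\bigoplus_{\N}\Z .$$
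\end{Th}

We verify the hypotheses for certain random graphs, and obtain the main result.

\begin{Th}\label{main}
Let $1<p<q\le2$. There is a metric space $X$ of bounded geometry such that
\begin{enumerate}
\item $K_0(B^1_u(X))=0$;
\item $K_0(B^p_u(X))\cong\ell^\infty(\N,\Z)/\bigoplus_{\N}\Z$;
\item $K_0(B^q_u(X))$ contains a copy of $\Z[1/2]$.
\end{enumerate}
These three groups are pairwise non-isomorphic.
\end{Th}

\begin{Cor}\label{pairs}
Let $p,q\in[1,\infty)$. The groups $K_0(B^p_u(X))$ and $K_0(B^q_u(X))$ are isomorphic for all metric spaces $X$ of bounded geometry if and only if $p=q$ or $\frac1p+\frac1q=1$.
\end{Cor}

The earlier results on this question establish independence of $p$. Chung and Li \cite{CL} prove it for $K_0$ in certain cases of asymptotic dimension at most one. Austad, Ortega and Palmstr{\o}m \cite{AOP} prove it under polynomial growth. For the non-uniform $\ell^p$ Roe algebras, it holds under finite asymptotic dimension \cite{ZZ} and under coarse embeddability into an $\ell^q$ space \cite{WXYZ,GLW}. Our theorem concerns the uniform algebras, and does not decide the non-uniform question.

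Chung and Nowak \cite{CN}, following \cite{HLS,WY}, use $\Pi_0$ to disprove the $\ell^p$ coarse Baum--Connes conjecture. That projection is present for every $p\in(1,\infty)$, so it does not separate these exponents. Li, Zhang and Zhu \cite{LZZ} use ghost projections on graphs of large girth for a different comparison, between Roe algebras and quasi-local algebras.

The rest of the paper has four sections.
\begin{itemize}
\item Section \ref{dominating} estimates dominating functions, and uses them to compute the $K$-theory that we need of the algebra of limit operators.
\item Section \ref{frameworkproof} proves Theorem \ref{framework}.
\item Section \ref{random} constructs the graphs.
\item Section \ref{mainproof} proves Theorem \ref{main} and Corollary \ref{pairs}.
\end{itemize}

\section{Dominating Functions and Limit Operators}\label{dominating}

In this section $X$ is as in Definition \ref{space}, and $1\le r<\infty$.

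\subsection{Dominating Functions}
Let $\K\subseteq B^r_u(X)$ be the closure of the finite matrices, and put $\bar B^r=B^r_u(X)/\K$. Up to a finite matrix, every finite propagation operator has the form
\begin{equation}\label{form}
(Tw)(x)=\sum_{g\in F_R}T_g(x)w(xg),\qquad T_g\in\ell^\infty(X).
\end{equation}
Let $\Omega=\beta X\setminus X$, and let $\A$ be the algebraic crossed product of $C(\Omega)=\ell^\infty(X)/c_0(X)$ by $F$. We use the same letter for a matrix over $\A$ and for a representative \eqref{form}. For $\omega\in\Omega$, the limit operator $\pi_\omega(T)$ on $\ell^r(F)$ has the entries
$$\pi_\omega(T)(h,hg)=T_g(\omega h).$$
Let $A^r$ be the completion of $\A$ in the norm $\sup_\omega\|\pi_\omega(T)\|$.

For each $R$, the map $g\mapsto xg$ is injective on $F_R$ for all but finitely many $x$. So finitely supported vectors on $F$ can be copied to $X$, and we obtain homomorphisms with dense range
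$$\A\longrightarrow\bar B^r\overset{\Phi}{\longrightarrow}A^r,$$
where $\Phi$ is contractive. Taking ultralimits of vectors gives a converse.
\begin{enumerate}
\item[$(*)$] Given $T\in M_k(\A)$, $D$ and $\epsilon>0$, there is a finite set $X_0\subseteq X$ with the following property. If the support of a unit vector $w$ has diameter at most $D$ and misses $X_0$, then $\|Tw\|$ is within $\epsilon$ of $\|\pi_\omega(T)\xi\|$ for some $\omega$ and some unit vector $\xi$.
\end{enumerate}

The next definition and lemma are $\ell^r$ versions of those in \cite[Section 3]{Sam}.

\begin{Def}
The \emph{dominating function} of $a\in M_k(A^r)$ is
$$\mu_a(R)=\sup\{\|1_U\pi_\omega(a)1_V\|:\ \omega\in\Omega,\ U,V\subseteq F,\ d(U,V)>R\}.$$
\end{Def}

\begin{Lemma}\label{decay}
Let $T\in M_k(\A)$ be invertible over $A^r$. There are $C,c>0$ with $\mu_{T^{-1}}(R)\le Ce^{-cR}$. Moreover, the entries of $\pi_\omega(T^{-1})$ at distance greater than $R$ from the diagonal have $\ell^r$ norm at most $Ce^{-cR}$ in each column, and $\ell^{r'}$ norm at most $Ce^{-cR}$ in each row.
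\end{Lemma}

\begin{proof}
Choose $S\in M_k(\A)$ with $\|1-ST\|\le\frac12$. Then $T^{-1}=\sum_j(1-ST)^jS$, and the $j$th term has propagation $O(j+1)$ and norm at most $2^{-j}\|S\|$. For the last assertion, let $V$ or $U$ be a point.
\end{proof}

\subsection{The Algebra of Limit Operators}
For $r=2$ the following proposition is a consequence of \cite{PV}. Our proof uses a factorization through a non-backtracking operator, in the spirit of the Ihara--Bass formula and of \cite{BC}.

\begin{Prop}\label{boundary}
\begin{enumerate}
\item Every class in $K_1(A^r)$ is represented by a matrix that is invertible over $\A$.
\item $K_0(A^r)=0$ and $K_0(B^r_u(X))\cong K_0(\bar B^r)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Represent the class by $T\in M_k(\A)$ of propagation at most $R$. We work on the Cayley tree of $F$ and suppress $\omega$. The operators $D,D_0,D_1$ below are equivariant and their entries are continuous in $\omega$, so they are matrices over $\A$.

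Take unknowns $u_{x,y}\in\mathbb C^k$ for $d(x,y)\le R$, and define
$$(Du)_{x,x}=\sum_yT(x,y)u_{x,y},\qquad (Du)_{x,y}=u_{x,y}-u_{x',y}\quad(y\ne x),$$
where $x'$ is the neighbour of $x$ towards $y$. Passing to the unknowns $u_{x,x}$ and $u_{x,y}-u_{x',y}$ is a unipotent change of variables, after which $D$ is triangular with diagonal blocks $T$ and $1$. So $D$ is invertible and $[D]=[T]$.

Let $U_x$ be the space of the unknowns $u_{x,\cdot}$. Assign the equation $(x,x)$ to the vertex $x$, and the equation $(x,y)$ to the edge $\{x,x'\}$. This splits the target into spaces $V_x$ and $V_\epsilon$, indexed by vertices and edges.

For an edge $\epsilon=\{x,y\}$, let $L_{xy}$ consist of those $w\in V_\epsilon$ for which $D^{-1}w$ is supported on the $x$-side of $\epsilon$. For any $w\in V_\epsilon$, the operator $D$ maps the restriction of $D^{-1}w$ to either side into $V_\epsilon$. Hence $V_\epsilon=L_{xy}\oplus L_{yx}$. The two projections are given by finitely many entries of $D$ and $D^{-1}$, so they are bounded and continuous in $\omega$.

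The target is now the direct sum of the spaces $U'_x=V_x\oplus\bigoplus_{y\sim x}L_{xy}$. Let $D_0$ consist of the blocks $U_x\to U'_x$ of $D$, and let $D_1$ consist of the blocks $U'_x\to U_x$ of $D^{-1}$. We have $DU_x\subseteq U'_x\oplus\bigoplus_yL_{yx}$, and $D^{-1}L_{yx}$ vanishes at $x$. Thus $D_1D_0=1$.

For $w\in V_x$ or $w\in L_{xy}$, split $D^{-1}w$ into its value at $x$ and its restrictions to the branches at $x$. This gives $DD_1=1+\mathcal N$, where
$$\mathcal NV_x\subseteq\bigoplus_{z\sim x}L_{zx},\qquad \mathcal NL_{xy}\subseteq\bigoplus_{z\sim x,\ z\ne y}L_{zx}.$$
In particular $D_0D_1=1$ and $D=(1+\mathcal N)D_0$. It remains to show that $\mathcal N$ has spectral radius less than $1$, for then $[D]=[D_0]$.

For $w\in L_{xy}$, the vector $\mathcal N^jw$ lies on edges $j$ steps away from $\{x,y\}$. By the definition of the spaces $L$, its image under $(1+\mathcal N)^{-1}=D_0D^{-1}$ lies at least as far away. Therefore $D_0D^{-1}w=\sum_j(-\mathcal N)^jw$ pointwise.

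Fix an end of the tree. Call $L_{xy}$ ascending if the $x$-side contains this end, and descending otherwise. With respect to the vertex spaces, the ascending spaces and the descending spaces, $\mathcal N$ is triangular with diagonal blocks $0,\mathcal N_+,\mathcal N_-$. The operator $\mathcal N_\pm^j$ shifts the horocycles of edges by $\pm j$. So its norm is the supremum of the norms of its restrictions to single horocycles. Up to sign and bounded projections, each restriction is a block of $D_0D^{-1}$ between sets at distance at least $j-1$. Lemma \ref{decay} gives $\|\mathcal N_\pm^j\|\le Ce^{-cj}$, uniformly in $\omega$. By triangularity, $\|\mathcal N^j\|\to0$.

(2) We first show that $K_0(C(\Omega))\to K_0(A^r)$ is onto. The Bott loop of an idempotent over $A^r$ is homotopic to $T(z)=1+(z-1)a$, $z\in\T$, for some matrix $a$ over $\A$. Carry out the construction above with $z$ as a parameter. The estimates are uniform by compactness, so the loop $T$ has the same class as the loop $D_0$.

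The space $\Omega$ is totally disconnected, and complex vector bundles over $\T$ are trivial. Hence there is a continuous equivariant loop $g(z)$, acting separately on each $V_\epsilon$ and trivially on each $V_x$, with $g(1)=1$ and $g(z)L_{xy}(1)=L_{xy}(z)$. The loop $h(z)=D_0(1)^{-1}g(z)^{-1}D_0(z)$ preserves each $U_x$, so it is a loop of matrices over $C(\Omega)$. So is $g$, after conjugation by a diagonal matrix of group elements that moves each $V_\epsilon$ to one end of $\epsilon$. Since $D_0(z)=g(z)D_0(1)h(z)$, Bott periodicity gives the surjectivity.

The group $\langle t_1,t_2\rangle$ acts freely on $X$. So there are injections $\phi_1,\phi_2:X\to X$ with bounded displacement and disjoint images. Given $Z\subseteq X$, put $Z'=\bigcup_{i\ge0}\phi_1^i\phi_2(Z)$. Then $Z'=\phi_2(Z)\sqcup\phi_1(Z')$, so $[1_Z]=0$ in $K_0(B^r_u(X))$. The classes $[1_Z]$ generate $K_0(C(\Omega))$, and hence $K_0(A^r)=0$. Taking $Z$ to be a point shows that $K_0(\K)\to K_0(B^r_u(X))$ is zero. As $K_1(\K)=0$, the last assertion follows.
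\end{proof}

As a consequence, we can detect classes that the limit operators do not see.

\begin{Lemma}\label{nonzero}
Let $r>1$, and let $P=\bigoplus P_n\in B^r_u(X)$, where each $P_n$ is a nonzero idempotent of finite rank on $\ell^r(X_n)$. If $\Phi(P)=0$, then $[P]$ has infinite order in $K_0(\bar B^r)$.
\end{Lemma}

\begin{proof}
Let $T\in\A$. Cut the trees hanging from $Y_n$ at all depths in one residue class modulo $D$. By $(*)$, the block diagonal part of $T|_{X_n}$ with respect to the resulting pieces has essential norm at most $\|T\|_{A^r}$. Its average over the residue classes is within $O(1/D)$ of $T|_{X_n}$. So $T|_{X_n}$ has essential norm at most $\|T\|_{A^r}$.

Let $\mathcal B_n$ and $\K_n$ be the bounded and the compact operators on $\ell^r(X_n)$. We have obtained a homomorphism $A^r\to\prod(\mathcal B_n/\K_n)$. Pulling back $\prod\mathcal B_n/\bigoplus\K_n$ along it gives an extension
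$$0\to\textstyle\prod\K_n/\bigoplus\K_n\to\mathcal E\to A^r\to0$$
and a homomorphism $\bar B^r\to\mathcal E$ lifting $\Phi$. By Proposition \ref{boundary}(1), the map $K_1(\mathcal E)\to K_1(A^r)$ is onto. So $K_0$ of the ideal injects into $K_0(\mathcal E)$. The image of $P$ lies in the ideal, and the rank homomorphism to $\prod\Z/\bigoplus\Z$ shows that its class has infinite order.
\end{proof}

\section{Proof of Theorem \ref{framework}}\label{frameworkproof}

Assume the hypotheses of the theorem. Fix $T\in M_k(\A)$ that is invertible over $A^p$ and has propagation at most $R_0$. In this section each point of $X_n$ has mass $1/N_n$, and constants do not depend on $n$.

We first use sparseness to show that an almost null vector of $T$ cannot concentrate on a small set.

\begin{Lemma}\label{spread}
There are a constant $C$ and finite sets $Y'_n\subseteq X_n$, equal to the $R_0$-neighbourhood of $Y_n$ for large $n$, such that
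$$\|w\|_p\le C\big(\|Tw\|_p+\|w1_{Y'_n}\|_1\big)\qquad\text{for all }w\in\ell^p(X_n,\mathbb C^k).$$
\end{Lemma}

\begin{proof}
Let $c=\frac12\|T^{-1}\|_{A^p}^{-1}$, and fix a large integer $D$. By $(*)$ there is a finite set $X_0$ such that $\|Tw\|_p\ge c\|w\|_p$ whenever the support of $w$ has diameter at most $2D$ and misses $X_0$. Let $Y'_n$ be the union of $X_0\cap X_n$ and the $R_0$-neighbourhood of $Y_n$ in $X_n$.

We claim that for some $\epsilon>0$ we have $\|Tw\|_p\ge\frac c2\|w\|_p$ whenever the support of $w$ has at most $\epsilon N_n$ points in $Y'_n$. We may assume that the support is finite. Let $U$ be its $R_0$-neighbourhood. For small $\epsilon$ the support misses $X_0$, and by sparseness every nonempty $S\subseteq U$ spans at most $(1+1/D)(|S|-1)$ edges.

By \cite{NW}, a multigraph in which every nonempty $S$ spans at most $j(|S|-1)$ edges decomposes into $j$ forests. Apply this to $U$ with each edge repeated $D$ times. We get $D+1$ forests such that each edge lies in $D$ of them. Choose one at random, root its components, and cut it at the depths in a random residue class modulo $D+1$. Each edge of $U$ is lost with probability at most $2/D$, and the remaining components have diameter at most $2D$.

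Let $w'$ be the restriction of $w$ to the points whose $R_0$-ball lost no edge. The parts of $w'$ in different components have disjointly supported images under $T$, so $\|Tw'\|_p\ge c\|w'\|_p$. Also $\E\|w-w'\|_p^p\le2\Delta|F_{R_0}|D^{-1}\|w\|_p^p$. For large $D$ the claim follows.

For general $w$, let $w_1$ be its restriction to the points of $Y'_n$ where $|w|\le\epsilon^{-1}\|w1_{Y'_n}\|_1$. Then $\|w_1\|_p\le C\|w1_{Y'_n}\|_1$, and the claim applies to $w-w_1$.
\end{proof}

The next lemma finds an edge across which two partial sums are correlated. It is a tree version of the argument of Gurari\u{\i}--Gurari\u{\i} and James \cite{James} for upper $\ell^p$ estimates. Put $C_0=1+\sum_{j\ge0}2^{-j+(j+1)p\theta}$, which is finite.

\begin{Lemma}\label{james}
Let $Z$ be a set of leaves in a finite tree of degree at most $\Delta$. Let $(f_z)_{z\in Z}$ be vectors in a real Hilbert space with $\sum|f_z|^p\le\eta^p$ and $|\sum f_z|>C_0\eta$. Then there are $Z_1,Z_2\subseteq Z$, on opposite sides of an edge, whose sums $a,b$ satisfy
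$$\langle a,b\rangle\ge2\kappa|a||b|,\qquad |a|,|b|\ge\big(1-(1-1/\Delta)^\theta\big)\eta/|Z|.$$
\end{Lemma}

\begin{proof}
Assume $\eta=1$. Discard the vectors of norm at most $1/|Z|$, and group the others according to $2^{-j-1}<|f_z|\le2^{-j}$. The $j$th group has at most $2^{(j+1)p}$ members. By the choice of $C_0$, some group contains a set $Z'$ with $|\sum_{Z'}f_z|>2^{-j}|Z'|^\theta$. Take $Z'$ minimal. Then $|Z'|\ge2$.

Some edge at a centroid of $Z'$ splits it into $Z_1,Z_2$ with $\lambda=|Z_1|/|Z'|\in[1/\Delta,1/2]$. By minimality, $|a|\le2^{-j}|Z_1|^\theta$ and $|b|\le2^{-j}|Z_2|^\theta$. The lower bounds follow from the triangle inequality and $2^{-j}>1/|Z|$.

By concavity and the assumption on $\kappa$,
$$1-\lambda^{2\theta}-(1-\lambda)^{2\theta}\ge2(1-2^{1-2\theta})\lambda\ge4\kappa\lambda^\theta .$$
So $\langle a,b\rangle<2\kappa|a||b|$ would give $|a+b|\le2^{-j}|Z'|^\theta$, which is false.
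\end{proof}

We can now bound the number of almost null vectors. This is the main step.

\begin{Prop}\label{multiplicity}
There is $m$ such that no $\ell^p(X_n,\mathbb C^k)$ has an $m$-dimensional subspace on which $\|Tw\|_p\le\|w\|_p/m$.
\end{Prop}

\begin{proof}
Suppose that such a subspace $W$ exists for every $m$, with $n=n(m)$. For large $m$, Lemma \ref{spread} gives $\|w\|_p\le2C\|w1_{Y'_n}\|_1$ on $W$. In particular $m\le k|Y'_n|$, so $n\to\infty$. We write $f\approx f'$ if $\|f-f'\|_p\to0$ as $m\to\infty$.

\subsection*{Step 1 (A vector valued solution)}
Regard a basis of $W$ as a function $v$ on $X_n$ with values in the $k\times m$ matrices. These form a real Hilbert space under $\operatorname{Re}\operatorname{tr}(ab^*)$. As in Lewis \cite{Lewis}, choose the basis to maximize the modulus of its determinant subject to $\|v\|_p=1$. Differentiating gives $\int|v|^{p-2}v^*v=\frac1mI$. By H\"older's inequality,
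\begin{equation}\label{diffuse}
\|v\xi^*\|_p\le m^{-1/2}\qquad\text{whenever }|\xi|=1.
\end{equation}
If $w$ is a standard Gaussian combination of the basis, then $\E|w(x)|^2=|v(x)|^2$ and $\E|w(x)|\ge c|v(x)|$. The same holds for $Tw$ and $Tv$. Averaging the two inequalities that hold on $W$ gives $Tv\approx0$ and $\|v1_{Y'_n}\|_1\ge c$. Since $p>1$, there are $c_1,\beta>0$ such that $|v|\ge c_1$ on a subset of $Y'_n$ of measure at least $2\beta$.

\subsection*{Step 2 (A flow on the tree)}
Choose bounded functions $G_h:X\to M_k$ representing $\omega\mapsto\pi_\omega(T^{-1})(1,h)$. For $x\in X_n$, put $v_x(h)=v(xh)$, and let $T_x$ be the matrix on $F$ with $T_x(h,hg)=T_g(xh)$. For a set $U\subseteq F$ with finite edge boundary, define the finite sum
$$f_U(x)=\sum_hG_h(x)\,\big((1_UT_x-T_x1_U)v_x\big)(h).$$
It is additive in $U$, and $f_F=0$. We have $(T_xv_x)(h)=(Tv)(xh)$, and each entry of the identity $T^{-1}T=1$ holds modulo $c_0(X)$. So for a fixed finite $U$, we have $f_U\approx-v$ if $1\in U$, and $f_U\approx0$ otherwise.

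Let $[g]$ be the set of reduced words that begin with $g$, and write $f_g=f_{[g]}$. For fixed $L\ge1$ and $1\le|g|\le R$ we obtain
\begin{equation}\label{flow}
v\approx\sum_{|z|=L}f_z,\qquad f_g\approx\sum_{h\in[g],\ |h|=R}f_h .
\end{equation}
Only the values $G_h(x)$ and $v(xh)$ with $h\in gF_{R_0}$ enter $f_g(x)$. Substitute $y=xh$, and note that $G_h(yh^{-1})$ represents the entry $\pi_\omega(T^{-1})(h^{-1},1)$. The column estimate of Lemma \ref{decay} then gives
\begin{equation}\label{tail}
\limsup_{m\to\infty}\int\sum_{|g|=l}|f_g|^p\le Ce^{-cl}.
\end{equation}

The flow into the hanging trees is negligible. Indeed, fix $g$ with $|g|>R_0$, and consider the points $x\in Y'_n$ with $xg\notin Y_n$. For these, the path from $x$ to $xg$ ends by moving away from $Y_n$. So $h\mapsto xh$ embeds $[g]$ in a hanging tree, and each point of $X_n$ lies in at most $R_0+|g|$ of the images. Apply the second relation in \eqref{flow} with a large radius $R_1$. By the row estimate of Lemma \ref{decay}, its right side has norm at most $Ce^{-cR_1}(\sum_{h\in[g]}|v(xh)|^p)^{1/p}$ for large $m$. Integrating and letting $R_1\to\infty$, we find that $f_g\approx0$ on the set of these $x$.

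For $x\in Y'_n$ and $R_0<L\le|g|\le R$, put
$$\tilde f_g(x)=\sum\{f_h(x):\ h\in[g],\ |h|=R,\ xh\in Y_n\}.$$
Then $\tilde f_g\approx f_g$ on $Y'_n$, and $\tilde f_g(x)=0$ unless $xg\in Y_n$.

\subsection*{Step 3 (Correlated pairs)}
Let $\eta=\min(1,c_1/2C_0)$. By \eqref{flow}, \eqref{tail} and Markov's inequality, we can fix $L>R_0$ with the following property. For every $R>L$ and all large $m$, the points $x\in Y'_n$ with
\begin{equation}\label{good}
\Big|\sum_{|z|=L}\tilde f_z(x)\Big|>C_0\eta,\qquad\sum_{L\le|g|\le R}|g|^3|\tilde f_g(x)|^p\le\eta^p
\end{equation}
form a set of measure at least $\beta$.

For such an $x$, apply Lemma \ref{james} to the nonzero vectors $\tilde f_z(x)$ at the leaves of $F_L$. The resulting edge lies on a non-backtracking path between two points of $Y_n$, so its image in $X_n$ is an edge of $Y_n$. Each edge arises from boundedly many $x$. Hence there are $\beta_1,\tau>0$, \emph{independent of $R$}, and a set $M_0$ of at least $\beta_1N_n$ edges with a common label, such that each $e\in M_0$ comes with a point $x$, sets $Z_1,Z_2$, and sums $a,b$ satisfying
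$$\langle a,b\rangle\ge2\kappa|a||b|,\qquad|a|,|b|\ge\tau .$$
We name the sets so that $Z_1$ lies on the side of the initial vertex of $e$.

\subsection*{Step 4 (Sampling)}
Independently mark each edge of $Y_n$ with probability $1/R$, and select each vertex with probability $R^{-2}$. If $xh=y$, then $f_h(x)$ is a combination, with coefficients in $M_k$, of the values of $v$ on $yF_{R_0}$. So it lies in the real span of $K=2k^2|F_{R_0}|$ vectors that depend only on $y$. Store these vectors at each selected $y$.

Fix $e\in M_0$ and its point $x$. For large $m$, the $R$-ball about $x$ is a tree. For a term $f_h$ of $\tilde f_z$, let $I_h$ be the indicator of the event that $xh$ is selected and the path from $xz$ to $xh$ is unmarked. Put $\hat f_z=\sum_hI_hf_h/\E I_h$ and $s=1-1/R$. If $h\ne h'$ have a longest common prefix of length $L+j$, then $\E I_hI_{h'}=s^{-j}\,\E I_h\,\E I_{h'}$. Therefore
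$$\E|\hat f_z-\tilde f_z|^2=\frac1R\sum_{g\in[z],\ L<|g|\le R}s^{L-|g|}|\tilde f_g|^2+(R^2-1)s^{L-R}\sum_{g\in[z],\ |g|=R}|\tilde f_g|^2 .$$
Let $\hat a,\hat b$ be the sums of the independent vectors $\hat f_z$ over $Z_1,Z_2$. We have $s^{-R}\le4$ and $|\tilde f_g|^2\le|\tilde f_g|^p$, so \eqref{good} gives
$$\E\big(|\hat a-a|^2+|\hat b-b|^2\big)\le8/R.$$

Let $M$ consist of those $e\in M_0$ that are the only marked edge in the $L$-ball about their point $x$, and that satisfy $|\hat a|,|\hat b|\ge\tau/2$ and $\langle\hat a,\hat b\rangle\ge\kappa|\hat a||\hat b|$. The vectors $\hat a,\hat b$ are independent of the marks in this ball. So for large $R$, each $e\in M_0$ belongs to $M$ with probability at least $1/(2R)$. The expected number of stored vectors is $KN_n/R^2$. Fix $R$ so large that some outcome satisfies
$$|M|-\alpha^{-1}\#\{\text{stored vectors}\}\ge\beta_1N_n/(4R).$$

Let $a_e,b_e$ be the normalizations of $\hat a,\hat b$. Conditions (a), (b) and (c) of Definition \ref{props} hold, with a parameter independent of $m$ in place of $R$. The vectors $a_e,b_e$ are combinations, with bounded matrix coefficients, of values of $v$ at bounded distance from $e$. By \eqref{diffuse}, the sum in (d) is $O(m^{-1/2}|M|)$. For large $m$ this contradicts decoupling.
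\end{proof}

It remains to translate this bound into $K$-theory.

\begin{proof}[Proof of Theorem \ref{framework}]
Let $J$ be the closed ideal of $B^p_u(X)$ generated by $\Pi_0$. It contains $\K$. Since the entries of $\Pi_0$ tend to zero, $\Phi$ vanishes on $J/\K$. The ideal $J$ is the closed span of $\K$ and the operators
$$w\mapsto\sum_n\psi1_{X_n}\int_{X_n}\phi\,w,$$
where $\phi,\psi$ are bounded and supported at bounded distance from $\bigcup Y_n$.

Given finitely many $j\in J$, there is a contraction $E\in J$ that makes every $\|j(1-E)\|$ as small as we like. To construct it, partition a bounded neighbourhood of each $Y_n$ into boundedly many cells on which the relevant functions $\phi$ are almost constant. Let $E$ average over each cell that has at least $\epsilon N_n$ points, and vanish elsewhere. The omitted cells cost $O(\epsilon^{1/p'})$. For finitely many $n$, use instead the indicator of a large finite set.

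Let $T$ be as above and fix $n$. For as long as possible, choose unit vectors $w_1,w_2,\dots$ on $X_n$ with $\|Tw_i\|_p<\delta$ and $\phi_j(w_i)=0$ for $j<i$. Here $\phi_j$ is integration against a function of modulus at most $1$ on $Y'_n$, chosen so that $\phi_j(w_j)=\|w_j1_{Y'_n}\|_1$. The matrix $(\phi_j(w_i))$ is triangular with bounded entries, and its diagonal is bounded below by Lemma \ref{spread}. So for small $\delta$, independent of $n$, Proposition \ref{multiplicity} stops the process before $m$ steps. Subtracting a combination of the $w_i$ from an arbitrary $w$, we obtain
$$\|w\|_p\le C\Big(\|Tw\|_p+\sum_{j<m}|\phi_j(w)|\Big).$$
Thus $\|w\|\le C(\|Tw\|+\sum_{j<m}\|E_jw\|)$ on $\ell^p(X,\mathbb C^k)$, for some $E_j\in M_k(J)$. Apply this to the range of $S(1-E)$, where $S\in M_k(B^p_u(X))$ and $E$ is as in the previous paragraph. We get $\|S\|\le2C\|TS\|$ in $M_k(B^p_u(X)/J)$. So $T$ is not a left topological zero divisor there.

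Now let $a\in M_k(\A)$, and let $z$ be a point of maximal modulus in its spectrum over $B^p_u(X)/J$. Then $a-z$ is a left topological zero divisor, so it is not invertible over $A^p$. Hence $a$ has the same spectral radius over both algebras. Apply this to $1-ST$ and $1-TS$, where $S\in M_k(\A)$ approximates $T^{-1}$. It follows that a matrix over $\A$ is invertible over $B^p_u(X)/J$ if and only if it is invertible over $A^p$.

By \cite{Nica}, a homomorphism of unital Banach algebras with dense range induces an isomorphism in $K$-theory if it preserves the spectra of all matrices over a dense subalgebra. So $K_*(B^p_u(X)/J)\cong K_*(A^p)$, and we have an exact sequence
$$K_1(\bar B^p)\to K_1(A^p)\to K_0(J/\K)\to K_0(\bar B^p)\to K_0(A^p).$$
Proposition \ref{boundary} now gives $K_0(B^p_u(X))\cong K_0(J/\K)$. Finally, $J/\K$ is Morita equivalent to its full corner $\Pi_0\bar B^p\Pi_0\cong\ell^\infty(\N)/c_0(\N)$, and Morita equivalent Banach algebras have isomorphic $K$-theory \cite{Par}. The $K_0$-group of this corner is $\ell^\infty(\N,\Z)/\bigoplus\Z$.
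\end{proof}

\section{Random Graphs with Hidden Labels}\label{random}

In this section we construct sparse and decoupled graphs that have a large isolated cluster of eigenvalues. Given $1<p<q\le2$, choose
$$p<q_1<q,\qquad 1/p'<\gamma<1/q_1',\qquad1-\gamma<\theta<1/p .$$
Then $\theta>1/2$. Let $d$ be large, and let $\rho\in[d^{-\gamma},2d^{-\gamma}]$ be rational. We write $o_d(1)$ for a quantity that tends to $0$ as $d\to\infty$, uniformly in all other indices. The phrase ``with high probability'' refers to $N\to\infty$ through sufficiently divisible integers, with $d$ and $n$ fixed.

\subsection{The Model}
Let $\Sigma=\{\pm1\}^{2^n}$ and $\nu(a,b)=\prod_i(1+\rho a_ib_i)/2$. The vertex set is $Y=\Sigma\times\{1,\dots,N/|\Sigma|\}$, and $\lambda:Y\to\Sigma$ is the projection.

For $1\le j\le n$ we define two involutions of $\Sigma$. The map $\sigma_{2j-1}$ fixes the first $2^{n-j}$ coordinates and negates the others. The map $\sigma_{2j}$ exchanges the first two blocks of $2^{n-j}$ coordinates. Put $(\Theta_jf)(a,i)=f(\sigma_ja,i)$.

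Colour a fraction $2^{-j}$ of each fibre of $\lambda$ with colour $j$, for $1\le j\le2n$, uniformly at random. Let $\chi_j$ be the indicator of colour $j$. Put $\lambda_0=\sigma_j\lambda$ on colour $j$, and $\lambda_0=\lambda$ on the uncoloured vertices. Put $\lambda_s=\lambda$ for $1\le s\le d$. The matrices
$$Q_s(x,y)=\nu(\lambda_sx,\lambda y)\,|\Sigma|/N$$
are doubly stochastic. Write $Q$ for $Q_1=\dots=Q_d$, so that $\chi_jQ_0=\chi_j\Theta_jQ$.

Given the colours, let $u_0,\dots,u_d$ be independent, with $u_s$ uniform among the permutations of $Y$ such that
$$\#\{x:\ \lambda_sx=a,\ \lambda u_sx=b\}=N_{ab}:=\nu(a,b)N/|\Sigma|\qquad\text{for all }a,b.$$
Join $x$ to $u_sx$ by an edge with the $s$th label.

We record three estimates for this model.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item For $f,g\ge0$ and the uniform probability measure on $Y$,
$$\frac1N\sum_{x,y}f(x)Q_s(x,y)g(y)\le\|f\|_{1+\rho}\|g\|_{1+\rho}.$$
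\item A given set of labelled edges is present with probability at most the product of the numbers $e^2Q_s(x,y)$ over these edges.
\item Let $Z$ count the edges of $u_1,\dots,u_d$ from a set $S$ to a set $S'$. Then
$$\mathbb P(|Z-\E Z|\ge t)\le2\exp\big(-\tfrac t2\log(1+t/\E Z)\big).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) After averaging $f$ and $g$ over the fibres of $\lambda_s$ and $\lambda$, this is the two-function hypercontractive inequality on the cube \cite[Chapter 10]{OD}.

(2) Suppose that $j_{ab}$ of the given edges of $u_s$ have type $(a,b)$, with marginals $j_a,j'_b$, and put $N'=N/|\Sigma|$. If the edges form a partial permutation, then their probability is, in falling factorials,
\begin{equation}\label{exact}
\prod_{a,b}(N_{ab})_{j_{ab}}\Big/\Big(\prod_a(N')_{j_a}\prod_b(N')_{j'_b}\Big).
\end{equation}
Now use $(N')_j\ge(N'/e)^j$.

(3) Generate $u_s$ by choosing first the values $\lambda u_sx$, and then the points in the target fibres. Both stages are sampling without replacement. By \cite[Theorem 4]{Hoe}, sampling with replacement can only increase the expectation of a convex function of the sum. Using this at both stages gives $\E e^{zZ}\le\exp((e^z-1)\E Z)$ for real $z$. The assertion is the resulting Chernoff bound.
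\end{proof}

By (2), the expected number of cycles of length at most $n$ is bounded as $N\to\infty$. We remove them in two stages. First, delete all edges of $u_1,\dots,u_d$ at the vertices of the short cycles formed by these permutations. Then delete the edges of $u_0$ that lie on a short cycle. The resulting graph is $Y_n$. Let $U_s$ be the adjacency matrix of its edges with the $s$th label, and put $H=\frac1d\sum_{s=1}^dU_s$.

\subsection{The Cluster of Eigenvalues}
Let $\Pi_i$ be the orthogonal projection onto the span of the products of $i$ distinct coordinates of $\lambda$. Then $Q=\sum_i\rho^i\Pi_i$, the projection $\Pi_0$ averages over $Y$, and $\Pi_1$ has rank $2^n$. Hypercontractivity gives $\|\Pi_i\|_r\le(r-1)^{-i/2}$ for $1<r\le2$, where $\|\cdot\|_r$ now denotes the operator norm on $\ell^r$.

The next proposition shows that the eigenvalue $\rho$ of $Q$ survives in the graph.

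\begin{Prop}\label{cluster}
For large $d$, the following hold with high probability.
\begin{enumerate}
\item $\|\rho^{-1}(H-\Pi_0)-\Pi_1\|_r=o_d(1)$ for $q_1\le r\le2$. Also $\|H\Pi_0-\Pi_0\|_2$ and $\|\Pi_0H-\Pi_0\|_2$ are at most $1/n$.
\item Let $P$ be the Riesz idempotent of $\rho^{-1}(H-\Pi_0)$ for the disc $|z-1|<1/2$. Then $\|P(\chi_jU_0-2^{-j}\Theta_jQ)P\|_q\le1/n$ for $1\le j\le2n$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $D$ be the difference between the average of the permutation matrices of $u_1,\dots,u_d$ and $Q$. Put $\delta=C_1d^{-1/2}$, where $C_1$ is a large absolute constant. We claim that with high probability
\begin{equation}\label{disc}
|\langle D1_{S'},1_S\rangle|\le\delta\sqrt{|S||S'|}\qquad\text{for all }S,S'\subseteq Y.
\end{equation}
Let $m=\max(|S|,|S'|)$ and $\sigma=\sqrt{|S||S'|}/N$. The left side is at most $\min(|S|,|S'|)$, so we may assume $\sigma\ge\delta m/N$. By Lemma \ref{basic}(1), $\E Z\le dN\sigma^{2-2\rho}$. By Lemma \ref{basic}(3), a given pair fails with probability at most $2e^{-I}$, where
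$$I=\tfrac12\delta dN\sigma\log(1+\delta\sigma^{2\rho-1})\ge\tfrac12C_1^2\,m\log\big(1+\tfrac12(N/m)^{1/2}\big)\ge3m\log(eN/m).$$
Here we used that $I$ increases with $\sigma$, and that $\rho\le1/4$ and $\delta^{2\rho}\ge1/2$ for large $d$. There are at most $(eN/m)^{2m}$ pairs for each $m$, which proves the claim.

We pass from sets to vectors as in \cite{BL}. Expand nonnegative unit vectors in binary as $\sum2^i1_{S_i}$ and $\sum2^j1_{S'_j}$. By \eqref{disc} and the trivial bound, the pair $(i,j)$ contributes at most $\min(\delta,2^{-|i-j|})(4^i|S_i|+4^j|S'_j|)$. Summing gives $\|D\|_2\le C\delta\log(1/\delta)$.

With high probability the deletions affect $o(N)$ vertices. This gives the last two bounds in (1). Since $Q$ has entries $O(1/N)$, it also gives $\|H-Q\|_2\le Cd^{-1/2}\log d$. Interpolation with $\|H-Q\|_1\le2$ yields
$$\|H-Q\|_r\le Cd^{-1/q_1'}\log d=\rho\cdot o_d(1).$$
As $\|Q-\Pi_0-\rho\Pi_1\|_r=O(\rho^2)$, assertion (1) follows.

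(2) By (1), $\|P-\Pi_1\|_r=o_d(1)$, so $P$ has rank $2^n$. It depends only on $u_1,\dots,u_d$, and we condition on these. Let $f,g$ be fixed unit vectors in $\ell^2(Y)$, with counting measure.

By \eqref{exact}, two edges of $u_0$ with distinct sources and distinct targets are present with probability $Q_0(x,y)Q_0(x',y')(1+O(1/N))$. So, given the colours, the sum $\sum_x\chi_j(x)g(u_0x)\overline{f(x)}$ has mean $\langle\chi_j\Theta_jQg,f\rangle$ and variance $O(1/N)$. Since $\|Qg\|_\infty=O(N^{-1/2})$, this mean has in turn expectation $2^{-j}\langle\Theta_jQg,f\rangle$ and variance $O(1/N)$. Also $\E\sum_x|g(u_0x)f(x)|^2=O(1/N)$. By Cauchy--Schwarz, the contribution of the deleted edges tends to zero in probability.

Let $g$ and $f$ run through orthonormal bases of the ranges of $P$ and $P^*$. We conclude that the operator in (2) tends to zero on $\ell^2$ in probability. It is bounded on $\ell^{q_1}$, so interpolation finishes the proof.
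\end{proof}

\subsection{Sparseness and Decoupling}
In the next two propositions, the constants $\epsilon$, $\alpha$ and $\delta$ do not depend on $n$.

\begin{Prop}\label{sparse}
For every $D$ there is $\epsilon>0$ such that, if $n\ge8D$, then with high probability every nonempty $S\subseteq Y_n$ with $|S|\le\epsilon N$ spans at most $(1+1/D)(|S|-1)$ edges.
\end{Prop}

\begin{proof}
It suffices to consider connected $S$. A violating set with $m$ vertices has a spanning tree and $j=\lceil m/D\rceil$ further edges. It contains a cycle, so $m>n$.

We use Lemma \ref{basic}(2). There are at most $C^m$ rooted labelled shapes for the tree, where $C$ depends on $d$. By double stochasticity, the embeddings of one shape have total $Q$-weight at most $N$. By Lemma \ref{basic}(1), $\sum_{x,y\in S}Q_s(x,y)\le m(m/N)^{1/2}$. So the probability of a violation of size $m\le\epsilon N$ is at most
$$NC^m\frac{\big(e^2(d+1)m\,(m/N)^{1/2}\big)^j}{j!}\le N(C')^m(m/N)^{m/2D}\le N(m/N)^{m/4D}$$
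for small $\epsilon$. The sum over $8D<m\le\epsilon N$ is $O(1/N)$.
\end{proof}

The last estimate is a first moment argument, related to the entropy inequalities of Backhausz and Szegedy \cite{BS}. We use Warren's theorem \cite{Warren}: if $m\ge l$, then $m$ real polynomials of degree at most $2$ in $l$ variables realize at most $(8em/l)^l$ sign patterns in $\{\pm1\}^m$.

\begin{Prop}\label{decoupled}
Let $\kappa=3\rho$. There is $\alpha>0$ such that for every $R$ there is $\delta>0$ for which, with high probability, $Y_n$ carries no data satisfying \textup{(a)--(d)} of Definition \ref{props}.
\end{Prop}

\begin{proof}
Suppose that such data are given, and that $M$ has the $s$th label. Let $M^-$ and $M^+$ be its sets of initial and terminal vertices. Take independent standard Gaussian vectors $g_1,\dots,g_t$ in the span of the stored vectors. For an edge $e\in M$ from $x$ to $y$, define words in $\{\pm1\}^t$ by
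$$\phi_i(x)=\operatorname{sign}\langle g_i,a_e\rangle,\qquad\psi_i(y)=\operatorname{sign}\langle g_i,b_e\rangle .$$
Call a pair $(x,y)\in M^-\times M^+$ \emph{compatible} if $\sum_i\phi_i(x)\psi_i(y)\ge\frac32\rho t$.

Along an edge of $M$ we have $\E\phi_i\psi_i\ge\frac2\pi\arcsin(3\rho)>\frac32\rho$. So for large $t$, with probability at least $3/4$, at least half of the edges of $M$ are compatible. The number of occurrences of a given word in $\phi$, or in $\psi$, has mean $2^{-t}|M|$. By (d), its variance is at most $t\delta|M|^2$. Hence, if $\delta$ is small in terms of $t$, there is an outcome in which half of the edges are compatible and no word occurs more than $2^{1-t}N$ times in $\phi$ or in $\psi$.

For any $\phi,\psi$ with the latter property, compatible pairs are rare. To see this, take $z\in\{\pm1\}^t$ and a small $\eta>0$. Apply Lemma \ref{basic}(1) to $1_{M^-}\prod_i(1+\eta z_i\phi_i)$ and $1_{M^+}\prod_i(1+\eta z_i\psi_i)$. Each has $L^{1+\rho}$ norm at most $2(1+\rho\eta^2/2+O(\eta^4))^t$. Averaging over $z$ gives
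$$\frac1N\sum_{x\in M^-,\,y\in M^+}Q_s(x,y)\prod_i\big(1+\eta^2\phi_i(x)\psi_i(y)\big)\le4e^{t(\rho\eta^2+O(\eta^4))}.$$
For a compatible pair, the product is at least $e^{t(3\rho\eta^2/2-O(\eta^4))}$. So there is $c_0>0$, depending only on $\rho$, with
\begin{equation}\label{rare}
\sum_{(x,y)\text{ compatible}}Q_s(x,y)\le4Ne^{-c_0t}.
\end{equation}

We now take a union bound. There are at most $C_R^N$ choices for $s$, $M^\pm$ and the numbers of vectors stored at the vertices. Fix these, and fix all edges of $u_0,\dots,u_d$ outside $M$. By (c), the pair $(\phi,\psi)$ is a sign pattern of $2t|M|$ quadratic polynomials that are determined by these choices. The variables are the inner products of the $g_i$ with the stored vectors, and the coefficients of the linear combinations. Their number is at most $\alpha t|M|+C_RN$, which is at most $2\alpha t|M|$ for large $t$. By Warren's theorem, the number of possible pairs $(\phi,\psi)$ is at most
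$$(8e/\alpha)^{2\alpha t|M|}\le e^{c_0t|M|/4},$$
provided that $\alpha$ is small in terms of $c_0$.

Given $(\phi,\psi)$, put $j=\lceil|M|/2\rceil$. By \eqref{rare}, the matchings of $M^-$ with $M^+$ that have at least $j$ compatible edges have total $Q_s$-weight at most
$$(4Ne^{-c_0t})^j/j!\le e^{4N}e^{-c_0t|M|/2}.$$
The choices of the edges outside $M$ have total weight at most $1$. By Lemma \ref{basic}(2), the probability that the data exist is at most $(C'_R)^Ne^{-c_0tN/(4R)}$, where $C'_R$ depends only on $d$ and $R$. Choose $t$ so that this is at most $e^{-N}$, and then choose $\delta$.
\end{proof}

\section{Proof of Theorem \ref{main} and its application}\label{mainproof}

We now put the graphs together and compare the exponents.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a large $d$. For each $n$, choose $N_n\ge n$ and a graph $Y_n$ satisfying Proposition \ref{cluster}, Proposition \ref{sparse} for $D\le n/8$, and Proposition \ref{decoupled} for $R\le n$. The sequence is $3\rho$-decoupled. It is sparse, since for each $D$ we can dispose of the finitely many small $n$ by decreasing $\epsilon$. Let $X$ be the associated space. From now on $H,P,\Pi_i$ and the other operators denote direct sums over the indices $n$ for which they are defined, extended by zero.

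(1) On $\ell^1$ the norm of a matrix is the supremum of its absolute column sums. So $\Phi:\bar B^1\to A^1$ is an isometric isomorphism, and Proposition \ref{boundary} gives $K_0(B^1_u(X))=0$.

(2) By Proposition \ref{cluster}(1), $\|H-\Pi_0\|_2\le1/2$, and the blocks of $H^i-\Pi_0-(H-\Pi_0)^i$ tend to zero on $\ell^2$. Also $\|H^i-\Pi_0\|_1\le2$. By interpolation, $H^i\to\Pi_0$ modulo $\K$ on $\ell^r$ for $1<r\le2$. So $\Pi_0\in B^r_u(X)$ for these $r$. Since $\gamma>1-\theta$, we have $6\rho\le(1-2^{1-2\theta})\Delta^{\theta-1}$ for large $d$. Hence Theorem \ref{framework} applies.

(3) The element $\rho^{-1}(H-\Pi_0)$ of $B^q_u(X)$ is almost idempotent, so $P\in B^q_u(X)$. The average of $d$ free generators has norm at most $2d^{-1/2}$ on $\ell^2(F)$. By positivity and interpolation,
$$\|\Phi(H)\|_{A^q}\le2d^{-1/q'}=\rho\cdot o_d(1).$$
As $\Phi(\Pi_0)=0$, we get $\Phi(P)=0$. By Lemma \ref{nonzero}, the class $[P]\in K_0(\bar B^q)$ has infinite order.

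To divide this class, we work in the Calkin algebra of $\ell^q(X)$, which contains $\bar B^q$. By Proposition \ref{cluster}(2),
$$\rho^{-1}P(2^j\chi_jU_0-\Pi_0)P=\rho^{-1}P\Theta_j(Q-\Pi_0)P$$
in this algebra. The left side belongs to $\bar B^q$, and the right side is within $o_d(1)$ of $\Theta_j\Pi_1$, uniformly in $j$.

Put $e_0=\Pi_1$ and $e_j=\frac12(1+\Theta_{2j-1})\Pi_1$. Thus $e_j$ projects onto the span of the first $2^{n-j}$ coordinate functions. The row $V=(e_j,\ \Theta_{2j}e_j)$ and the column $W$ with entries $e_j$ and $e_j\Theta_{2j}$ satisfy
$$VW=e_{j-1},\qquad WV=e_j\oplus e_j .$$
All these elements are uniformly bounded, and are within $o_d(1)$ of matrices over $\bar B^q$. By holomorphic functional calculus there are idempotents $E_j\in\bar B^q$ within $o_d(1)$ of $e_j$, and we take $E_0=P$. Approximate $V$ and $W$ over $\bar B^q$, and compress the approximations by $E_{j-1}$ and $E_j\oplus E_j$. For large $d$, both of their products are invertible in the respective corners. Hence
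$$[E_{j-1}]=2[E_j]\qquad\text{for all }j\ge1.$$
Since $[E_0]$ has infinite order, these classes generate a copy of $\Z[1/2]$ in the group $K_0(\bar B^q)\cong K_0(B^q_u(X))$.

Finally, the group in (2) is nonzero. A bounded integer sequence that is eventually divisible by each power of $2$ is eventually zero, so this group contains no copy of $\Z[1/2]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}]
Equal or conjugate exponents give the same group, by transposition. For any other pair, transposition reduces us to $1\le p<q\le2$. If $p>1$, use parts (2) and (3) of Theorem \ref{main}. If $p=1$, apply the theorem to any pair $(p_1,q)$ with $1<p_1<q$, and use parts (1) and (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP} A. Austad, E. Ortega, M. Palmstr{\o}m. \textit{Polynomial growth and property $RD_p$ for \'etale groupoids with applications to $K$-theory.} J. Noncommut. Geom. 19 (2025).

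\bibitem{BS} \'A. Backhausz, B. Szegedy. \textit{On large-girth regular graphs and random processes on trees.} Random Structures Algorithms 53 (2018), 389--416.

\bibitem{BL} Y. Bilu, N. Linial. \textit{Lifts, discrepancy and nearly optimal spectral gap.} Combinatorica 26 (2006), 495--519.

\bibitem{BC} C. Bordenave, B. Collins. \textit{Eigenvalues of random lifts and polynomials of random permutation matrices.} Ann. of Math. 190 (2019), 811--875.

\bibitem{CL} Y. C. Chung, K. Li. \textit{Structure and $K$-theory of $\ell^p$ uniform Roe algebras.} J. Noncommut. Geom. 15 (2021).

\bibitem{CN} Y. C. Chung, P. W. Nowak. \textit{Expanders are counterexamples to the $\ell^p$ coarse Baum--Connes conjecture.} arXiv:1811.10457.

\bibitem{Engel} A. Engel. \textit{Banach strong Novikov conjecture for polynomially contractible groups.} arXiv:1702.02269.

\bibitem{FA} C. Fanning, M. E. Aktas. \textit{The $K$-theory of uniform Roe algebras for coarse structures generated by finite-rank free abelian subgroups.} arXiv:2609.06305.

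\bibitem{GLW} L. Guo, Z. Luo, Q. Wang. \textit{Comparing the $K$-theory of two versions of $\ell^p$-Roe algebras.} arXiv:2611.29544.

\bibitem{HLS} N. Higson, V. Lafforgue, G. Skandalis. \textit{Counterexamples to the Baum--Connes conjecture.} Geom. Funct. Anal. 12 (2002), 330--354.

\bibitem{Hoe} W. Hoeffding. \textit{Probability inequalities for sums of bounded random variables.} J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{James} R. C. James. \textit{Super-reflexive spaces with bases.} Pacific J. Math. 41 (1972), 409--419.

\bibitem{Lewis} D. R. Lewis. \textit{Finite dimensional subspaces of $L_p$.} Studia Math. 63 (1978), 207--212.

\bibitem{LZZ} K. Li, J. Zhang, J. Zhu. \textit{$K$-theoretic comparison of Roe and quasi-local algebras via projections.} arXiv:2608.22439.

\bibitem{NW} C. St. J. A. Nash-Williams. \textit{Decomposition of finite graphs into forests.} J. London Math. Soc. 39 (1964), 12.

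\bibitem{Nica} B. Nica. \textit{Relatively spectral morphisms and applications to $K$-theory.} J. Funct. Anal. 255 (2008), 3303--3328.

\bibitem{OD} R. O'Donnell. \textit{Analysis of Boolean Functions.} Cambridge University Press, 2014.

\bibitem{Par} W. Paravicini. \textit{Morita equivalences and $KK$-theory for Banach algebras.} J. Inst. Math. Jussieu 8 (2009), 565--593.

\bibitem{PV} M. Pimsner, D. Voiculescu. \textit{$K$-groups of reduced crossed products by free groups.} J. Operator Theory 8 (1982), 131--156.

\bibitem{Roe} J. Roe. \textit{An index theorem on open manifolds. I.} J. Differential Geom. 27 (1988), 87--113.

\bibitem{Sam} S. K. Samurka\c{s}. \textit{Bounds for the rank of the finite part of operator $K$-theory.} arXiv preprint, May 2017.

\bibitem{WXYZ} J. Wang, Z. Xie, G. Yu, B. Zhu. \textit{$\ell^p$-coarse Baum--Connes conjecture for $\ell^q$-coarse embeddable spaces.} arXiv:2411.15070.

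\bibitem{Warren} H. E. Warren. \textit{Lower bounds for approximation by nonlinear manifolds.} Trans. Amer. Math. Soc. 133 (1968), 167--178.

\bibitem{WY} R. Willett, G. Yu. \textit{Higher index theory for certain expanders and Gromov monster groups, I.} Adv. Math. 229 (2012), 1380--1416.

\bibitem{ZZ} J. Zhang, D. Zhou. \textit{$L^p$ coarse Baum--Connes conjecture and $K$-theory for $L^p$ Roe algebras.} J. Noncommut. Geom. 15 (2021).

\end{thebibliography}
\end{document}
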